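\documentclass[reqno,a4paper]{amsart}

\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\dd}{\mathop{}\!{d}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\title[Relativistic bound states on bent curves]
  {Bound states for the Dirac operator\\ with a $\delta$-shell on a bent curve}
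\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P15, 35Q40, 81Q10}
\keywords{Dirac operator, $\delta$-shell interaction, broken line,
discrete spectrum, bound state}

\begin{document}

\begin{abstract}
We consider the massive planar Dirac operator with an attractive Lorentz-scalar
$\delta$-shell interaction on a Lipschitz curve that is straight outside a
compact set. We prove that there is an eigenvalue in the gap of the essential
spectrum unless the curve is a line. This holds for every attractive strength
except the confining one, at which the gap closes, and a weaker electrostatic
interaction may be added. In particular, a broken line binds at every opening
angle. The result is a relativistic counterpart of the Exner--Ichinose theorem,
and it removes the restrictions on shape and coupling in recent work of Frymark,
Holzmann, Lotoreichik, and Vogel. Part of the proof resembles the phase matching that
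Kachmar and Sundqvist used for magnetic sectors.
\end{abstract}

\maketitle

\section{Introduction and the main result}

Let $\Sigma\subset\R^2$ be a simple curve that is locally a Lipschitz graph.
We assume that, outside a compact set, it consists of two rays $\Sigma_1$ and
$\Sigma_2$ going to infinity in different, possibly opposite, directions. The
curve divides the plane into two domains $\Omega_\pm$, and $\nu$ denotes the unit
normal pointing out of $\Omega_+$. With $\sigma_1,\sigma_2,\sigma_3$ the Pauli
matrices, put
\[
  D_0=-i\sigma\cdot\nabla=-i(\sigma_1\partial_1+\sigma_2\partial_2).
\]
Let $\E_\pm$ be the space of all $u\in L^2(\Omega_\pm;\C^2)$ such that
$D_0u\in L^2(\Omega_\pm;\C^2)$ and $u$ has a trace $u_\pm\in L^2(\Sigma;\C^2)$,
in the sense that
\begin{equation}\label{eq:trace}
  \ip{D_0u,v}-\ip{u,D_0v}=\pm\ip{-i(\sigma\cdot\nu)u_\pm,v}_{L^2(\Sigma)}
  \quad\text{for all } v\in C_c^\infty(\R^2;\C^2).
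\end{equation}
It is a Hilbert space with squared norm
$\norm{u}^2+\norm{D_0u}^2+\norm{u_\pm}^2$. We write $\E=\E_+\oplus\E_-$.

Fix a mass $m>0$ and real numbers $\eta$ and $\tau$. The operator $D$ associated
with the formal expression $D_0+m\sigma_3+(\eta+\tau\sigma_3)\delta_\Sigma$ acts
as $D_0+m\sigma_3$ in $\Omega_+\cup\Omega_-$. Its domain consists of the $u\in\E$
with
\begin{equation}\label{eq:transmission}
  i(\sigma\cdot\nu)(u_+-u_-)+\tfrac12(\eta+\tau\sigma_3)(u_++u_-)=0
  \quad\text{on }\Sigma.
\end{equation}
Here $\tau$ is the Lorentz-scalar strength and $\eta$ the electrostatic one. Let
$I$ be the open interval with endpoints
\[
  E_1=m\,\frac{4-(\tau+\eta)^2}{4+(\tau+\eta)^2},
  \qquad
  E_2=m\,\frac{(\tau-\eta)^2-4}{(\tau-\eta)^2+4}.
\]

\begin{theorem}\label{thm:main}
Assume that $\tau<-\abs\eta$ and $\tau^2-\eta^2\neq4$. Then $D$ is self-adjoint
and $I$ is a gap of its essential spectrum. If $\Sigma$ is not a line, then $D$
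has a discrete eigenvalue in $I$.
\end{theorem}

\begin{remark}
The main case is the purely scalar interaction, $\eta=0$. The theorem then covers
all $\tau\in(-\infty,0)\setminus\{-2\}$, and
\[
  I=(-E_*,E_*),\qquad E_*=m\,\frac{\abs{\tau^2-4}}{\tau^2+4}.
\]
Any self-adjoint realization whose domain consists of piecewise $H^1$ functions
satisfying~\eqref{eq:transmission} is a restriction of $D$, and hence equals $D$.
So for smooth curves $D$ is the usual operator.
\end{remark}

\begin{remark}
Neither of the two exceptions can be removed. If $\tau^2-\eta^2=4$, then $E_1=E_2$
and the gap is closed. If $\Sigma$ is a line, then $D$ has no spectrum in $I$;
see Section~\ref{sec:reduction}.
\end{remark}

A $\delta$-shell models a narrow potential well for a relativistic particle, such
as a charge carrier in gapped graphene. The particle travels freely along a
straight well, and the question is whether a bend traps it. For the Schr\"odinger
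operator, Exner and Ichinose~\cite{EI} proved that every non-straight,
asymptotically straight curve does so, at every attractive coupling. Their proof
compares chords with arcs in a positive, monotone Birman--Schwinger kernel. For
the Dirac operator this kernel is matrix-valued and singular, and the eigenvalues
lie in a gap, so their comparison is not available.

The self-adjoint theory of relativistic shell interactions was developed
in~\cite{AMV,HOP,BHOP}, among other works; see~\cite{PV} for corners
and~\cite{BHT} for the straight line. Frymark, Holzmann, and
Lotoreichik~\cite{FHL} studied the scalar interaction on a broken line. They
showed that arbitrarily many eigenvalues appear in the gap when the opening angle
is small enough, depending on $\tau$. Very recently Holzmann, Lotoreichik, and
Vogel~\cite{HLV} treated scalar interactions on a class of unbounded curves. They
proved that the discrete spectrum is finite. Using a trial function in parallel
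coordinates, they also proved that it is non-empty under additional assumptions
on $\Sigma$ and $\tau$. To our knowledge, existence for all shapes and all
attractive strengths was open, even for the broken line.

Theorem~\ref{thm:main} settles this problem for curves with straight ends. The
proof has a parallel in the work of Kachmar and Sundqvist~\cite{KS} on the
magnetic Neumann Laplacian in a sector. There, each side of the sector carries a
threshold state, and the phases of the two states do not match. They remove the
mismatch by a global correction instead of a truncated one, and they compute the
finite limit of the energy defect under a slow exponential cutoff. In our problem
the mismatch is caused by the rotation of the spin frame along $\Sigma$. Since the
curve is arbitrary, we use, rather than an explicit phase, an exact solution on one
side of $\Sigma$. The limiting defect is then controlled by the error left on the
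other side, and a maximum principle shows that this error vanishes only for a
line.

Two ideas are borrowed. Perturbing a state of zero defect to gain at first
order goes back to Goldstone and Jaffe~\cite{GJ}. The primitive of $\psi^2\dd z$
used in Section~\ref{sec:rigidity} is a device from the theory of the Ising
model~\cite{Smirnov,Park}.

Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:applications}
records some consequences.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first reduce the problem to an inequality for bounded operators on $\Sigma$,
and then construct a trial state for that inequality. The letter $C$ denotes
positive constants that may change from line to line.

\subsection{Traces and Green identities}

Identify $\R^2$ with $\C$. Parametrize $\Sigma$ by arc length, $s\mapsto z(s)$,
with $\Omega_+$ on the left, and put $T=z'$. Choose a measurable square root
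$T^{1/2}$ that is constant on each ray, and set
\[
  e_\pm=\frac1{\sqrt2}\begin{pmatrix}T^{-1/2}\\ \pm T^{1/2}\end{pmatrix}.
\]
This frame is orthonormal, and $\nu=-iT$ gives
\[
  \sigma_3e_\pm=e_\mp,\qquad -i\sigma_3(\sigma\cdot\nu)e_\pm=\pm e_\pm .
\]
For $u\in\E$ write $u_\pm=p_\pm e_++n_\pm e_-$, and define the \emph{major} and
\emph{minor} traces
\[
  \gamma u=(n_+,p_-),\qquad \tg u=(p_+,n_-).
\]
For a function on one side only, $\gamma u$ and $\tg u$ denote the corresponding
single components. Multiplication by $\sigma_3$ interchanges $\gamma$ and $\tg$.

Multiply~\eqref{eq:transmission} by $\sigma_3$, and add and subtract its two
components in this frame. The condition becomes
\begin{equation}\label{eq:M}
  \tg u=M\gamma u,
\end{equation}
where the real symmetric matrix $M$ has the eigenvalue $\tanh\vartheta_1$ on
$(1,1)$ and the eigenvalue $\tanh\vartheta_2$ on $(1,-1)$, with
\[
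  e^{2\vartheta_1}=\frac{2}{\abs{\tau+\eta}},
  \qquad
  e^{2\vartheta_2}=\frac{\abs{\tau-\eta}}{2}.
\]
Here we used $\tau\pm\eta<0$. Note that $\norm M<1$, that
$E_j=m\tanh2\vartheta_j$, and that $\vartheta_1\ne\vartheta_2$ because
$\tau^2-\eta^2\neq4$.

\begin{lemma}\label{lem:density}
The space $H^1(\Omega_\pm;\C^2)$ is dense in $\E_\pm$, and $\E_\pm$ is compactly
embedded in $L^2(\Omega_\pm\cap B;\C^2)$ for every disk $B$.
\end{lemma}

\begin{proof}
Multiplication by bounded Lipschitz functions preserves $\E_\pm$, and elements
supported away from $\Sigma$ belong to $H^1$. By cutting off and using a partition
of unity, we may assume that $u$ is supported in a box in which the domain lies
above a Lipschitz graph. Extend $u=(u_1,u_2)$ by zero. By~\eqref{eq:trace},
\[
  \bar\partial u_1=f+g\delta_\Sigma,
\]
where $f\in L^2(\R^2)$ and $g\in L^2(\Sigma)$ have compact support. The same holds
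for $\bar u_2$. Since $g\delta_\Sigma\in H^{-3/4}(\R^2)$, the norm of $u$ in
$H^{1/4}(\R^2)$ is controlled by its norm in $\E_\pm$. This gives compactness.

Moreover, $u_1$ is the convolution of $f+g\delta_\Sigma$ with $1/(\pi z)$. The
contribution of $f$ lies in $H^1_{\mathrm{loc}}$. By the theorem of Coifman,
McIntosh, and Meyer~\cite{CMM}, the Cauchy integral of an $L^2$ density on a
Lipschitz graph has nontangential limits almost everywhere, and its nontangential
maximal function is in $L^2$. Its vertical translates are holomorphic across the
graph. By dominated convergence they converge locally in $L^2$, both in the domain
and on the graph. After multiplication by a cutoff we obtain the required
approximation. The limit of the traces is the trace of $u$, by~\eqref{eq:trace}.
\end{proof}

For $k>0$ let $L=D_0+k\sigma_3$, acting in $\Omega_+\cup\Omega_-$. By
Lemma~\ref{lem:density}, Green's formula holds for all $u,v\in\E$, and on each
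side separately:
\begin{equation}\label{eq:green}
  \ip{Lu,v}-\ip{u,Lv}=\ip{\tg u,\gamma v}-\ip{\gamma u,\tg v}.
\end{equation}
Taking $v=\sigma_3u$ and using $L\sigma_3=-\sigma_3L+2k$, we get
\begin{equation}\label{eq:energy}
  2k\norm u^2+\norm{\tg u}^2=\norm{\gamma u}^2+2\re\ip{Lu,\sigma_3u}.
\end{equation}
If $g$ is a real Lipschitz function, bounded above, with $\abs{\nabla g}\le k/2$,
then~\eqref{eq:energy} applied to $e^gu$ gives
\begin{equation}\label{eq:weighted}
  \norm{e^gu}+\norm{e^g\tg u}\le C\bigl(\norm{e^gLu}+\norm{e^g\gamma u}\bigr),
\end{equation}
where $C$ depends only on $k$. We also use the conjugation $\J u=\sigma_1\bar u$.
It anticommutes with $L$, and $\J e_\pm=\pm e_\pm$.

\begin{lemma}\label{lem:solver}
For $F\in L^2(\R^2;\C^2)$ and $X\in L^2(\Sigma)^2$ there is a unique $u\in\E$ with
$Lu=F$ and $\gamma u=X$. Write $u=GF+WX$ and $Y=\tg W=Y_+\oplus Y_-$. Then $G$ and
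$W$ are bounded, $Y$ is self-adjoint, and
\begin{equation}\label{eq:contraction}
  2k\norm{WX}^2=\norm X^2-\norm{YX}^2.
\end{equation}
The contraction $Y$ is norm continuous in $k$, and
$Y_\pm\bar x=-\overline{Y_\pm x}$. If $\Sigma$ is a line, then $Y_-=-Y_+$.
\end{lemma}

\begin{proof}
By~\eqref{eq:weighted} with $g=0$, the map $u\mapsto(Lu,\gamma u)$ is bounded
below on $\E$. Let $(v,\xi)$ be orthogonal to its range. Then $Lv=0$ in
$\Omega_\pm$, and comparison with~\eqref{eq:green} shows that $v\in\E$, with
$\gamma v=0$ and $\tg v=\xi$. By~\eqref{eq:energy}, both $v$ and $\xi$ vanish. So
the map is an isomorphism.

The symmetry of $Y$ follows from~\eqref{eq:green}, and~\eqref{eq:contraction}
follows from~\eqref{eq:energy}. Changing $k$ to $k'$ adds $(k'-k)\sigma_3$ to $L$,
so~\eqref{eq:weighted} gives the continuity. Applying $\J$ to $WX$ gives the rule
for complex conjugates. Finally, if $\Sigma$ is the real axis, the map
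$u(s,t)\mapsto\sigma_2u(s,-t)$ anticommutes with $L$ and exchanges the two sides.
It multiplies the major trace on $\Omega_+$ by $i$ and the minor trace by $-i$.
Hence $Y_-=-Y_+$.
\end{proof}

\subsection{Reduction to the curve}\label{sec:reduction}

For a real symmetric $2\times2$ matrix $K$ with $\norm K<1$, let $L_K$ be the
restriction of $L$ to the $u\in\E$ with $\tg u=K\gamma u$.

\begin{lemma}\label{lem:BS}
The operator $L_K$ is self-adjoint. It has a bounded inverse if and only if $Y-K$
has one.
\end{lemma}

\begin{proof}
By~\eqref{eq:green}, $L_K$ is symmetric. Given $F$, put $v_0=-G\sigma_3F$ and
$u=\sigma_3(v_0+W\xi)$. Then $(L-2k\sigma_3)u=F$, and the transmission condition
reads $(1-KY)\xi=K\tg v_0$. This can be solved, since $\norm{KY}<1$. Thus
$L_K-2k\sigma_3$ is symmetric and surjective, hence self-adjoint, and so is $L_K$.

If $Y-K$ is invertible, then $u=GF-W(Y-K)^{-1}\tg GF$ solves $L_Ku=F$, so $L_K$ is
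invertible. Otherwise there are unit vectors $X_n$ with $r_n=(Y-K)X_n\to0$. Set
\[
  \xi_n=-(1-KY)^{-1}r_n,\qquad u_n=WX_n+\sigma_3W\xi_n.
\]
Then $u_n\in\dom L_K$ and $Lu_n=2kW\xi_n\to0$. By~\eqref{eq:contraction},
$\liminf2k\norm{u_n}^2\ge1-\norm K^2>0$. So $L_K$ is not invertible.
\end{proof}

With $k=m$ and $K=M$, this shows that $D$ is self-adjoint. Next, parametrize the
energies in $(-m,m)$ by $\vartheta\in\R$, setting
\begin{equation}\label{eq:parameters}
  E=m\tanh2\vartheta,\qquad k=\frac{m}{\cosh2\vartheta},\qquad
  \lambda=\tanh\vartheta.
\end{equation}
The interval $I$ corresponds to the $\vartheta$ strictly between $\vartheta_1$ and
$\vartheta_2$. A direct computation gives
\begin{equation}\label{eq:congruence}
  (D-E)(1+\lambda\sigma_3)=(1-\lambda\sigma_3)L_K,
  \qquad K=(M-\lambda)(1-\lambda M)^{-1},
\end{equation}
including the equality of domains. The eigenvalues of $K$ are
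$\tanh(\vartheta_j-\vartheta)$. Put
\[
  \vartheta_0=\frac{\vartheta_1+\vartheta_2}2,\qquad
  c=\tanh\frac{\vartheta_1-\vartheta_2}2\ne0,\qquad
  \mu=\tanh(\vartheta-\vartheta_0),
\]
so that $E\in I$ means $\abs\mu<\abs c$. If $S(x_+,x_-)=(x_-,x_+)$, then
$K=(cS-\mu)(1-\mu cS)^{-1}$. Therefore
\[
  Y-K=(1-\mu cS)^{-1}(\Phi_k+\mu)(1-cSY),
  \qquad
  \Phi_k=(Y-cS)(1-cSY)^{-1}.
\]
The operator $\Phi_k$ is self-adjoint, because
$(1-cYS)(Y-cS)=(Y-cS)(1-cSY)$. The antiunitary map
$(x_+,x_-)\mapsto(\bar x_+,-\bar x_-)$ anticommutes with $Y$ and with $S$, and so
with $\Phi_k$. Hence $\spec\Phi_k$ is symmetric about zero, and
Lemma~\ref{lem:BS} yields
\begin{equation}\label{eq:criterion}
  E\in\spec D\quad\Longleftrightarrow\quad\abs\mu\in\spec\Phi_k.
\end{equation}

For $x=(x_+,x_-)\in L^2(\Sigma)^2$ define the \emph{defect}
\begin{equation}\label{eq:defect}
  Q[x]=(1+c^2)\norm{Yx}^2-2c\re\ip{(Y_++Y_-)x_+,x_-}.
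\end{equation}
Expanding the squares gives
\[
  \norm{(Y-cS)x}^2-c^2\norm{(1-cSY)x}^2=(1-c^2)Q[x].
\]
Consequently,
\begin{equation}\label{eq:goal}
  \dist(0,\spec\Phi_k)<\abs c
  \quad\Longleftrightarrow\quad Q[x]<0\text{ for some }x.
\end{equation}
For a line we have $Y_++Y_-=0$ and thus $Q\geq0$. By~\eqref{eq:criterion}, a line
produces no spectrum in $I$.

We can now locate the essential spectrum for general $\Sigma$. Let $E\in I$. For
large $R$, take a partition of unity $\zeta_0,\dots,\zeta_3$ with gradients
$O(1/R)$, such that $\zeta_0$ has compact support, $\zeta_1$ and $\zeta_2$ are
supported in cones where $\Sigma$ reduces to one ray, and $\zeta_3$ is supported
away from $\Sigma$. The energy $E$ is in the resolvent set both for a line and for
the free Dirac operator. Hence
\[
  \norm u\le\norm{\zeta_0u}+C\norm{(D-E)u}+CR^{-1}\norm u,
  \qquad u\in\dom D.
\]
By~\eqref{eq:M} and~\eqref{eq:energy}, the graph norm of $D$ controls the norm of
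$\E$. Fixing $R$ large and using Lemma~\ref{lem:density}, we see that $D-E$ has no
singular sequence.

On the other hand, let $t$ be the normal coordinate of a ray. The functions equal
to $e^{-kt}e_-$ for $t>0$ and to $\pm e^{kt}e_+$ for $t<0$ are annihilated by $L$.
They have major trace $(1,\pm1)$ and minor trace zero, so they satisfy the
transmission condition of $L_K$ for $\vartheta=\vartheta_1$ and
$\vartheta=\vartheta_2$, respectively. Cutting them off to long boxes far out
along the ray and using~\eqref{eq:congruence}, we obtain singular sequences at
$E_1$ and $E_2$. Thus $I$ is a gap of the essential spectrum.

\subsection{Edge states and phase matching}

Fix $k>0$. For $j=1,2$, let $(s_j,t_j)$ be positively oriented Cartesian
coordinates in which $z(s)=(s,0)$ on $\Sigma_j$. Choose a smooth function
$0\le\chi_j\le1$ with bounded gradient that equals one in a truncated cone around
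the far part of $\Sigma_j$. Its support should lie in a slightly larger narrow
truncated cone, in which $\Omega_\pm$ is given by $\pm t_j>0$, and the two
supports should be disjoint. The edge state of the $j$th ray is
\[
  U_j=\chi_je^{-k\abs{t_j}}e_\mp\quad\text{in }\Omega_\pm,
\]
where $e_\mp$ is the constant frame of that ray. It satisfies
$\gamma U_j=(\chi_j,\chi_j)$ and $\tg U_j=0$. The function $LU_j$ decays
exponentially and is supported in
\[
  Z=\overline{\{\chi_1+\chi_2<1\}}.
\]
Note that $\dist(z(s),Z)$ grows linearly as $\abs s\to\infty$.

The states $U_1$ and $U_2$ carry different phases $T^{\pm1/2}$. The next
proposition matches them exactly in $\Omega_+$, at the price of a square
integrable correction that is spread over the whole domain.

\begin{proposition}\label{prop:matching}
There are $\alpha_1,\alpha_2\in\R$ and a nonzero function $w_+$ on $\Omega_+$ such
that
\[
  w_+-\alpha_1U_1-\alpha_2U_2\in\E_+,\qquad
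  Lw_+=0,\qquad \tg w_+=0,\qquad \J w_+=-w_+.
\]
\end{proposition}

\begin{proof}
It suffices to obtain the first three properties with complex $\alpha_j$. Indeed,
one of $w_+-\J w_+$ and $i(w_++\J w_+)$ is then nonzero and has all four, with
real coefficients. Let $A$ be the restriction of $L$ to the $u\in\E_+$ with
$\tg u=0$. It is self-adjoint, by Lemma~\ref{lem:BS} with $K=0$.

\emph{Step 1: a weighted bound.} Choose $\delta\in(0,k/4]$ so small that
\[
  g(x)=\delta\abs x-\tfrac k4\dist(x,Z)
\]
satisfies $g(z(s))\le C-\delta\abs s$. Put
$[u]=\norm{e^{-\delta\abs s}\gamma u}$. For $N\ge0$, estimate~\eqref{eq:weighted}
gives
\begin{equation}\label{eq:step1}
  \norm{e^{\min(g,N)}u}\le C\bigl(e^N\norm{Au}+[u]\bigr),
  \qquad u\in\dom A,
\end{equation}
with $C$ independent of $N$. In particular,
$\norm u_{L^2(Z)}\le C(\norm{Au}+[u])$.

\emph{Step 2: the half-plane.} Consider the half-plane $t>0$ with its constant
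frame. Let $v=pe_++ne_-$ belong to the corresponding space $\E_+$, with
$p(s,0)=0$. Then
\[
  Lv=(-ip_s+n_t+kn)e_++(in_s-p_t+kp)e_-.
\]
The mixed terms cancel on integration by parts, and we obtain
\begin{equation}\label{eq:half-plane}
  \norm{Lv}^2=\norm{v_s}^2+\norm{n_t+kn}^2+\norm{p_t}^2+k^2\norm p^2.
\end{equation}
To justify this, first mollify in $s$, which makes $v$ an $H^1$ function, and then
pass to the limit. Set
\[
  b(s)=2k\int_0^\infty n(s,t)e^{-kt}\dd t,\qquad \phi=n-be^{-kt}.
\]
Since $\phi(s,\cdot)$ is orthogonal to $e^{-kt}$, we have
$\phi(s,0)=-\int_0^\infty(n_t+kn)e^{-kt}\dd t$. Moreover,
$k^2\norm\phi^2\le\norm{n_t+kn}^2+k\norm{\phi(\cdot,0)}^2$.
With~\eqref{eq:half-plane}, this gives
\begin{equation}\label{eq:step2}
  \norm{b'}+\norm{v-be^{-kt}e_-}+\norm{\gamma v-b}\le C\norm{Lv}.
\end{equation}
Finally, $\int_0^\infty(kp-p_t)e^{-kt}\dd t=0$, so that
\begin{equation}\label{eq:b-prime}
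  ib'(s)=2k\int_0^\infty\ip{Lv(s,t),e_-}_{\C^2}\,e^{-kt}\dd t.
\end{equation}

\emph{Step 3: an alternative.} Suppose first that $[u]\le C\norm{Au}$ on $\dom A$.
Since $LU_1$ is supported in $Z$, Step~1 gives
$\abs{\ip{u,LU_1}}\le C\norm{Au}$. By the Riesz theorem and the self-adjointness
of $A$, there is $v\in\dom A$ with $Av=LU_1$. Then $w_+=U_1-v$ has the required
properties, and it is nonzero because $U_1\notin L^2$.

Otherwise there are $u_l\in\dom A$ with $[u_l]=1$ and $Au_l\to0$. By Step~1, the
functions $L(\chi_ju_l)=\chi_jAu_l-i(\sigma\cdot\nabla\chi_j)u_l$ are bounded in
$L^2$. Apply Step~2 to $v=\chi_ju_l$. The corresponding functions $b$ vanish on a
fixed half-line, so~\eqref{eq:step2} gives $\abs{b(s)}\le C(1+\abs s)^{1/2}$. The
same estimate then shows that the contribution of $\abs s>R$ to $[u_l]$ tends to
zero as $R\to\infty$, uniformly in $l$.

For $\zeta\in C_c^\infty(\R^2)$, the sequence $\zeta u_l$ is bounded in $\E_+$,
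by~\eqref{eq:step1}. By Lemma~\ref{lem:density}, a subsequence of $u_l$ converges
in $L^2$ on bounded sets. Applying~\eqref{eq:energy} to $\zeta(u_l-u_{l'})$ shows
that the traces converge locally in $L^2$ as well. The limit $w_+$ satisfies
\[
  Lw_+=0,\qquad\tg w_+=0,\qquad[w_+]=1.
\]

Letting $l\to\infty$ and then $N\to\infty$ in~\eqref{eq:step1}, we find that
$e^{\delta\abs x}w_+\in L^2(Z\cap\Omega_+)$. The relations~\eqref{eq:step2}
and~\eqref{eq:b-prime} pass to the limit and hold for $v=\chi_jw_+$.
By~\eqref{eq:b-prime}, the function $b$ converges exponentially fast to a constant
$\alpha_j$ along $\Sigma_j$. By~\eqref{eq:step2}, the function
$w_+-\alpha_1U_1-\alpha_2U_2$ and its trace are square integrable. Its image under
$L$ is square integrable too, so it belongs to $\E_+$.
\end{proof}

\subsection{The trial state and its limiting defect}

Put $a=\gamma w_+$. This function is real, since $\J w_+=-w_+$, and
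$a-\alpha_1\chi_1-\alpha_2\chi_2\in L^2(\Sigma)$. By Lemma~\ref{lem:solver}, there
is a unique function $w_-$ on $\Omega_-$ with
\[
  w_--\alpha_1U_1-\alpha_2U_2\in\E_-,\qquad Lw_-=0,\qquad\gamma w_-=a.
\]
By uniqueness, $\J w_-=w_-$. The error left on this side is
\[
  y=\tg w_-\in L^2(\Sigma).
\]
For $\epsilon>0$ let $\zeta_\epsilon(x)=e^{-\epsilon\abs x}$, and define the trial
state
\[
  x_\epsilon=\Bigl(\zeta_\epsilon a,\ \frac{c}{1+c^2}\,y\Bigr).
\]

\begin{proposition}\label{prop:defect}
The defect of $x_\epsilon$ has a finite limit, and
\[
  \lim_{\epsilon\to0^+}Q[x_\epsilon]
  =\frac{c^2}{1+c^2}\bigl(\norm{Y_-y}^2-2\norm y^2\bigr)
  \le-\frac{c^2}{1+c^2}\norm y^2.
\]
\end{proposition}

\begin{proof}
We have $\zeta_\epsilon w_\pm\in\E_\pm$ and
$\norm{\zeta_\epsilon w_\pm}^2=O(1/\epsilon)$. Hence
\[
  \norm{L(\zeta_\epsilon w_\pm)}=\epsilon\norm{\zeta_\epsilon w_\pm}
  =O(\epsilon^{1/2}).
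\]
By Lemma~\ref{lem:solver},
\[
  Y_\pm(\zeta_\epsilon a)
  =\zeta_\epsilon\tg w_\pm-\tg GL(\zeta_\epsilon w_\pm).
\]
Thus $Y_+(\zeta_\epsilon a)\to0$ and $Y_-(\zeta_\epsilon a)\to y$ in
$L^2(\Sigma)$. Inserting these limits in~\eqref{eq:defect} gives the equality. The
inequality follows from $\norm{Y_-}\le1$.
\end{proof}

It is left to show that $y\ne0$ when the curve is bent.

\subsection{Only a line is matched on both sides}\label{sec:rigidity}

\begin{proposition}\label{prop:rigidity}
If $y=0$, then $\Sigma$ is a line.
\end{proposition}

\begin{proof}
Let $d$ be the distance to $\Sigma$, taken with the sign $\pm$ in $\Omega_\pm$.

\emph{Step 1: a scalar equation.} Since $\J w_\pm=\mp w_\pm$, we can write
$w_\pm=(\psi,\mp\bar\psi)$ with a function $\psi$ on $\R^2$. As $y=0$, the traces
of $\psi$ from the two sides are both equal to $aT^{-1/2}/\sqrt2$. The equations
$Lw_\pm=0$ therefore give
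\begin{equation}\label{eq:psi}
  2\bar\partial\psi=-ik(\sgn d)\bar\psi
\end{equation}
in the sense of distributions on the whole plane. By elliptic regularity,
$\psi\in W^{1,q}_{\mathrm{loc}}(\R^2)$ for all $q<\infty$, and $\psi$ is smooth
off $\Sigma$.

By~\eqref{eq:psi}, $\bar\partial(\psi^2)=-ik(\sgn d)\abs\psi^2$ is purely
imaginary, so the form $\im(\psi^2\dd z)$ is closed. Let $H\in C^1(\R^2)$ be a
primitive. On $\Sigma$, the function $\psi^2T=a^2/2$ is real. Hence $H$ is
constant there, and we normalize it to be zero. Since
$\abs{\nabla H}=\abs\psi^2$, we obtain
\begin{equation}\label{eq:H}
  \Delta H=\mp2k\abs{\nabla H}\quad\text{in }\Omega_\pm,
  \qquad H=0\quad\text{on }\Sigma.
\end{equation}

\emph{Step 2: behavior at infinity.} Let $\psi_\infty$ be the first component of
$\alpha_1U_1+\alpha_2U_2$. It is continuous across $\Sigma$, and it
solves~\eqref{eq:psi} up to a square integrable error. The difference
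$v=\psi-\psi_\infty$ is in $L^2(\R^2)$, and so is $\bar\partial v$. Thus
$v\in H^1(\R^2)$, and the trace inequality gives
\[
  \int_{\abs x=R}\abs v^2\to0,\qquad\text{while}\qquad
  \int_{\abs x=R}\abs{\psi_\infty}^2=O(1)\qquad(R\to\infty).
\]
So, on the circle $\abs x=R$, the forms $\dd H$ and $\im(\psi_\infty^2\dd z)$
differ by $o(1)$ in $L^1$. Where $\chi_j=1$, the second form equals
$\frac12\alpha_j^2e^{-2k\abs{t_j}}\dd t_j$. Elsewhere it is exponentially small.
Integrate along the circle, starting from the two points where it meets $\Sigma$.
We find that $\alpha_1^2=\alpha_2^2=:\alpha^2$, and that
\begin{equation}\label{eq:H-infinity}
  H(x)-h(d(x))\to0\quad\text{as }\abs x\to\infty,
  \qquad
  h(t)=\frac{\alpha^2}{4k}(\sgn t)\bigl(1-e^{-2k\abs t}\bigr).
\end{equation}

The difference of two solutions of the equation in~\eqref{eq:H}, with the same
sign, solves a linear equation $\Delta f+\beta\cdot\nabla f=0$ with
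$\abs\beta\le2k$. The weak and strong maximum principles and Hopf's lemma apply to
it; see~\cite[Chapter~3]{GT}. If $\alpha=0$, they give $H=0$ and hence $w_+=0$,
which is false. So $\alpha\ne0$, and comparison with the zero solution shows that
$\pm H>0$ in $\Omega_\pm$.

\emph{Step 3: a supporting line.} There is an affine function $\ell$ with
$\abs{\nabla\ell}=1$ that is nonnegative on $\Sigma$ and vanishes at some point
$x_0\in\Sigma$. Indeed, if the rays are not opposite, take $\nabla\ell$ along the
sum of their directions, so that $\ell\to+\infty$ along both. If they are
opposite, take $\nabla\ell$ perpendicular to them. In either case the minimum over
$\Sigma$ is attained.

The half-plane $\{\ell<0\}$ does not meet $\Sigma$.
Both~\eqref{eq:H} and~\eqref{eq:H-infinity} are preserved if we exchange the two
sides and replace $H$ by $-H$. We may thus assume that
$\{\ell<0\}\subset\Omega_-$. Then $d\le\ell$ everywhere, and $f=h(\ell)-H$ has
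nonnegative lower limit at infinity. Observe that $h(\ell)$ solves the equation
in~\eqref{eq:H} with the upper sign for $\ell>0$ and with the lower sign for
$\ell<0$.

On $\{\ell\ge0\}\setminus\Omega_+$ we have $H\le0\le h(\ell)$, so $f\geq0$ there.
This set contains the boundaries of both $\Omega_+$ and $\{\ell<0\}$. The maximum
principle in each of these two domains gives $f\ge0$ on all of $\R^2$. Since
$f\in C^1(\R^2)$ and $f(x_0)=0$, it follows that $\nabla f(x_0)=0$. Hopf's lemma
in $\{\ell<0\}$ now forces $f=0$ in that half-plane. Hence $H$ vanishes on the
line $\{\ell=0\}$. But $H$ vanishes only on $\Sigma$, so $\Sigma$ is this line.
\end{proof}

Assume now that $\Sigma$ is not a line. By Propositions~\ref{prop:defect}
and~\ref{prop:rigidity}, $Q[x_\epsilon]<0$ for small $\epsilon$. The number $k>0$
was arbitrary, so~\eqref{eq:goal} gives
\[
  \dist(0,\spec\Phi_k)<\abs c\qquad\text{for every }k>0.
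\]
With $k$ as in~\eqref{eq:parameters}, consider
\begin{equation}\label{eq:crossing}
  \vartheta\longmapsto
  \dist(0,\spec\Phi_{k})-\abs{\tanh(\vartheta-\vartheta_0)}.
\end{equation}
This function is continuous, by Lemma~\ref{lem:solver}. It is nonnegative at
$\vartheta_0$, and it is negative at $\vartheta_1$ and at $\vartheta_2$. Hence it
vanishes at some $\vartheta$ strictly between $\vartheta_1$ and $\vartheta_2$. As
$\spec\Phi_k$ is symmetric, $\abs\mu\in\spec\Phi_k$ for this $\vartheta$.
By~\eqref{eq:criterion}, the energy $E=m\tanh2\vartheta\in I$ belongs to the
spectrum of $D$. It is a discrete eigenvalue, since $I$ contains no essential
spectrum. Theorem~\ref{thm:main} is proved.

\begin{remark}
The proof gives no lower bound for the distance from the eigenvalue to the ends of
the gap. Such a bound would require a quantitative form of
Proposition~\ref{prop:rigidity}, together with an estimate of the rate of
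convergence in Proposition~\ref{prop:defect}.
\end{remark}

\section{Applications}\label{sec:applications}

We keep the assumptions of Theorem~\ref{thm:main} and suppose that $\Sigma$ is not
a line.

\subsection{Pairs of eigenvalues}

The function~\eqref{eq:crossing} is negative at both $\vartheta_1$ and
$\vartheta_2$. If $E_0=m\tanh2\vartheta_0$ is not an eigenvalue of $D$, then this
function is strictly positive at $\vartheta_0$, by~\eqref{eq:criterion}. It
therefore has a zero on each side of $\vartheta_0$. So either $E_0$ is an
eigenvalue, or $D$ has an eigenvalue in $I$ on each side of $E_0$. For $\eta=0$ we
have $E_0=0$, and the spectrum is symmetric because $\J$ anticommutes with $D$.

\subsection{The broken line}

Let $\Sigma$ consist of two rays meeting at an angle $2\omega$, with
$0<\omega<\pi/2$. Theorem~\ref{thm:main} gives a bound state for every such
$\omega$. By scaling, the eigenvalues are proportional to $m$. For $\eta=0$, this
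extends the existence statement of~\cite{FHL} from small angles to all angles, for
the realization with square integrable traces.

In~\cite{FHL} a one-parameter family of self-adjoint realizations is considered.
They all extend one symmetric operator with deficiency indices $(1,1)$, so their
resolvents differ from that of $D$ by rank at most one. Each of them thus has an
eigenvalue in the gap as soon as $D$ has two, counted with multiplicity. By the
previous subsection, this is the case unless zero is the only eigenvalue of $D$ in
$I$ and is simple. We have not excluded that possibility.

\subsection{Open questions}

The condition $\tau<-\abs\eta$ entered only through the inequality $\norm M<1$.
The operators $Y_\pm$ and Propositions~\ref{prop:matching}
and~\ref{prop:rigidity} do not involve the couplings, so they may also be useful
when the electrostatic part dominates, a case not treated here. The straight ends
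were used to match the edge states and to find a supporting line. It would be
natural to replace them by a decay condition on the curvature, as in~\cite{EI}.
In three dimensions we know of no substitute for Proposition~\ref{prop:matching},
and our argument says nothing about shells on non-planar surfaces.

\end{document}
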